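# One determinant expansion proves the Akian–Bapat–Gaubert theorem on perturbed matrix pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Bapat and Gaubert determined the first-order asymptotics of the eigenvalues of a perturbed matrix pencil by means of optimal assignment problems. We give a short, self-contained proof of their theorem, covering both forms of the auxiliary pencil and the generic multiplicities. The determinant and the min-plus permanent are expanded over the same set of terms, and every assertion is read from the dominant terms. The only outside theorem used is the fundamental theorem of algebra.

## 1. Known results and what is new

The theorem below extends the perturbation theory of Višik, Ljusternik and Lidskiĭ (see [5]). Akian, Bapat and Gaubert announced it without proof in [1, Theorem 1] and proved it in [2, Theorems 8.2 and 8.3]. I know of no other proof of the full statement. Earlier, Murota [6] had used a parametric assignment problem to compute Puiseux expansions of eigenvalues when the entries are polynomial in the parameter.

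The treatment in [2], which also yields majorization results not considered here, draws on three tools.

1. **Assignment duality.** Optimal dual variables provide a row and column scaling under which the pencil has a limit.
2. **Newton–Puiseux theory**, in a version for coefficients whose asymptotics are only partly known.
3. **Convex analysis of Newton polygons.** Convex hulls and extreme points relate the multiplicities of min-plus roots to the coefficients [2, Lemma 2.6 and Corollary 2.7].

This summary rests on the opening sections of [2] and on my recollection of its Section 8. It compares ingredients, not line counts.

**What is new** is a proof of the full theorem that needs none of these tools.

1. We take the limit of the determinant alone, so the matrix is never scaled and dual variables are never shown to exist. The one combinatorial fact required follows by splitting a balanced digraph into cycles.
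2. The analysis consists of one triangle inequality and division by a linear factor.
3. The generic multiplicities come from the same expansion, by comparing two one-sided slopes. This also gives the exact exceptional set.

The individual devices are not new. Keeping the dominant terms of a determinant is standard; see [9, §5.1] for a recent use. Non-cancellation in a determinant with independent entries is classical [3]. The statements of Lemmas 1 and 2 are well known, and are usually deduced from assignment duality and Rouché's theorem respectively. Our proof of Lemma 1 uses the cycle decomposition familiar from network flows. Our proof of Lemma 2 removes one root at a time, as Nathanson and Ross [7, 8] do for polynomials of fixed degree.

## 2. The theorem

We use ordinary arithmetic throughout. Limits are taken as $\epsilon\to0^+$, and roots are counted with multiplicity.

Let $\mathcal A_\epsilon(X)=\sum_{k=0}^d X^k\mathcal A_{\epsilon,k}$, where the $\mathcal A_{\epsilon,k}$ are complex $n\times n$ matrices with
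$$
(\mathcal A_{\epsilon,k})_{ij}=\big((a_k)_{ij}+o(1)\big)\,\epsilon^{(A_k)_{ij}},
\qquad (a_k)_{ij}\in\mathbb C,\quad (A_k)_{ij}\in\mathbb R\cup\{+\infty\}.
$$
An exponent $+\infty$ means that the entry is zero for small $\epsilon$. The numbers $(a_k)_{ij}$ may vanish. The *eigenvalues* of a pencil are the roots of its determinant. A pencil is *regular* if its determinant is not the zero polynomial, that is, if it has finitely many eigenvalues.

**Corners.** For real $x$, put
$$
\hat A_{ij}(x)=\min_k\big((A_k)_{ij}+kx\big),\qquad
\hat P(x)=\min_{\sigma\in S_n}\sum_i\hat A_{i\sigma(i)}(x).
$$
Thus $\hat P$ is the min-plus characteristic polynomial function. We assume that it is finite, since otherwise there is no finite corner to consider. It is concave and piecewise affine with nonnegative integer slopes, so
$$
\hat P(x)=\text{const}+\sum_{l=1}^N\min(x,\gamma_l),\qquad \gamma_l\in\mathbb R\cup\{+\infty\}. \tag{1}
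$$
Here each break point is listed as many times as the slope drops there, and $+\infty$ is listed as many times as the final slope. The $\gamma_l$ are the *corners*.

Fix $\gamma\in\mathbb R$ and set
$$
B=\hat A(\gamma),\qquad p=\hat P(\gamma),\qquad
M=\#\{l:\gamma_l=\gamma\},\qquad M'=\#\{l:\gamma_l>\gamma\}.
$$

**The auxiliary pencil.** Identify a permutation $\sigma$ with its set of arcs $(i,\sigma(i))$. Its weight is $B(\sigma)=\sum_iB_{i\sigma(i)}\ge p$, and it is *optimal* if $B(\sigma)=p$. Let $\mathrm{Opt}$ be the union of the optimal permutations.

A *Hungarian pair* is a pair $U,V\in\mathbb R^n$ such that $B_{ij}\ge U_i+V_j$ for all $i,j$ and $\sum_iU_i+\sum_jV_j=p$. Given such a pair, let $\mathrm{Sat}=\{(i,j):B_{ij}=U_i+V_j\}$. For $H=\mathrm{Opt}$ or $H=\mathrm{Sat}$, put
$$
H_k=\{(i,j)\in H:\ (A_k)_{ij}+k\gamma=B_{ij}\}.
$$
For each $k$, let $G_k$ be either $\mathrm{Opt}_k$ or $\mathrm{Sat}_k$. The choice may vary with $k$. The Hungarian pair, if one is used, is arbitrary but fixed. Define
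$$
a^{(\gamma)}(X)=\sum_{k=0}^dX^ka_k^{G_k},
$$
where $a_k^{G_k}$ is $a_k$ with its entries outside $G_k$ replaced by zero.

**Theorem** (Akian–Bapat–Gaubert).

**(a)** *Suppose that $a^{(\gamma)}$ is regular, with nonzero eigenvalues $\lambda_1,\dots,\lambda_m$ and with the eigenvalue $0$ of multiplicity $m'\ge0$. Then, for small $\epsilon$, the pencil $\mathcal A_\epsilon$ is regular and its eigenvalues consist of:*

- *$m$ eigenvalues $\mathcal L_{\epsilon,i}\sim\lambda_i\epsilon^\gamma$, for $i=1,\dots,m$;*
- *exactly $m'$ eigenvalues with $\epsilon^{-\gamma}\mathcal L_\epsilon\to0$;*
- *the remaining ones, which satisfy $|\epsilon^{-\gamma}\mathcal L_\epsilon|\to\infty$.*

**(b)** *For generic values of the $(a_k)_{ij}$, the pencil $a^{(\gamma)}$ is regular, $m=M$ and $m'=M'$. More precisely, this holds exactly outside the zero set of a nonzero polynomial in the $(a_k)_{ij}$.*

When $\gamma$ is a corner, this is Theorem 1 of [1]. Regularity is implicit there, in the hypothesis that the nonzero eigenvalues of $a^{(\gamma)}$ form a finite list. The proof does not need $\gamma$ to be a corner, nor the entries to be continuous in $\epsilon$.

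## 3. Two elementary lemmas

**Lemma 1.** *Every permutation contained in $\mathrm{Opt}$ is optimal. For any Hungarian pair, the same is true of $\mathrm{Sat}$, and $\mathrm{Opt}\subseteq\mathrm{Sat}$.*

*Proof.* Both claims about $\mathrm{Sat}$ follow from the identity
$$
B(\sigma)-p=\sum_i\big(B_{i\sigma(i)}-U_i-V_{\sigma(i)}\big),
$$
whose summands are nonnegative.

For $\mathrm{Opt}$, permute the columns so that the identity is optimal, and then subtract $B_{ii}$ from row $i$. Neither operation affects the claim. Now $B_{ii}=0$ and $p=0$. Every directed cycle has weight at least $0$, because adding fixed points turns it into a permutation of the same weight.

Call a finite multiset of arcs *balanced* if in-degree equals out-degree at every node. It splits into cycles: follow arcs until a node repeats, remove that cycle, and continue. Hence its weight is at least $0$.

Let $\sigma\subseteq\mathrm{Opt}$. For each $i$, choose an optimal permutation $\tau_i$ containing $(i,\sigma(i))$. Then $\tau_1+\dots+\tau_n-\sigma$ is a balanced multiset of arcs, of weight $-B(\sigma)$. So $B(\sigma)\le0$, and $\sigma$ is optimal. ∎

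**Lemma 2.** *Let polynomials $q_\epsilon$ of degree at most $D$ converge coefficientwise to $q=c\prod_{j=1}^r(z-\mu_j)$, where $c\neq0$. Then, for small $\epsilon$,*
$$
q_\epsilon=h_\epsilon\prod_{j=1}^r(z-z_{\epsilon,j}),
$$
*where $z_{\epsilon,j}\to\mu_j$ and the polynomials $h_\epsilon$ converge coefficientwise to $c$. Any fixed disc contains no root of $h_\epsilon$ once $\epsilon$ is small.*

*Proof.* We prove the factorization by induction on $r$, the case $r=0$ being trivial. Let $\mu=\mu_r$, choose $\nu$ with $q(\nu)\ne0$, and fix $\delta>0$. Put $K=1+|\nu-\mu|/\delta$. If every root $\zeta$ of $q_\epsilon$ satisfies $|\mu-\zeta|\ge\delta$, then $|\nu-\zeta|\le K|\mu-\zeta|$ for each of them. Multiplying over the roots gives
$$
|q_\epsilon(\nu)|\le K^D|q_\epsilon(\mu)|.
$$
This fails for small $\epsilon$, since the left side tends to $|q(\nu)|>0$ and the right side to $0$. So $q_\epsilon$ eventually has a root within $\delta$ of $\mu$. As $\delta$ is arbitrary, a root $z_{\epsilon,r}$ nearest to $\mu$ tends to $\mu$.

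By long division, the coefficients of $q_\epsilon/(z-z_{\epsilon,r})$ are fixed polynomials in $z_{\epsilon,r}$ and the coefficients of $q_\epsilon$. This quotient therefore converges to $q/(z-\mu)$, and induction applies. The last assertion holds because $h_\epsilon\to c\ne0$ uniformly on every disc. ∎

## 4. Proof of the theorem

**The expansion.** A *term* is a choice $t=(\sigma;k_1,\dots,k_n)$, with $\sigma\in S_n$ and $0\le k_i\le d$, for which $w_t=\sum_i(A_{k_i})_{i\sigma(i)}$ is finite. Put
$$
\deg t=\sum_ik_i,\qquad c_t=\operatorname{sgn}(\sigma)\prod_i(a_{k_i})_{i\sigma(i)}.
$$
Expanding the min-plus permanent and the determinant gives
$$
\hat P(x)=\min_t\,(w_t+x\deg t),\qquad
\det\mathcal A_\epsilon(X)=\sum_t\big(c_t+o(1)\big)\epsilon^{w_t}X^{\deg t}. \tag{2}
$$
Every term has $w_t+\gamma\deg t\ge p$. Call $t$ *dominant* if equality holds. By (2), coefficientwise,
$$
q_\epsilon(z):=\epsilon^{-p}\det\mathcal A_\epsilon(\epsilon^\gamma z)
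\ \longrightarrow\ q(z):=\sum_{t\text{ dominant}}c_t\,z^{\deg t}. \tag{3}
$$

**The limit is $\det a^{(\gamma)}$.** We have
$$
w_t+\gamma\deg t=\sum_i\big((A_{k_i})_{i\sigma(i)}+k_i\gamma\big)\ \ge\ B(\sigma)\ \ge\ p.
$$
So a choice $(\sigma;k_1,\dots,k_n)$ is a dominant term exactly when $\sigma$ is optimal and $(A_{k_i})_{i\sigma(i)}+k_i\gamma=B_{i\sigma(i)}$ for all $i$. This is equivalent to
$$
(i,\sigma(i))\in G_{k_i}\quad\text{for all }i. \tag{4}
$$
Indeed, a dominant term satisfies (4) because $\mathrm{Opt}_k\subseteq G_k$. Conversely, (4) gives the $n$ equalities and places $\sigma$ inside $\mathrm{Opt}$, or inside $\mathrm{Sat}$ if a Hungarian pair is used. Then $\sigma$ is optimal by Lemma 1.

The expansion of $\det a^{(\gamma)}(z)$ is the sum of $c_tz^{\deg t}$ over the choices satisfying (4). Hence $q=\det a^{(\gamma)}$.

**Proof of (a).** The roots of $q_\epsilon$ are the eigenvalues of $\mathcal A_\epsilon$ multiplied by $\epsilon^{-\gamma}$. The roots of $q$ are $\lambda_1,\dots,\lambda_m$ and $m'$ zeros. Lemma 2, applied to (3) with $D=nd$, gives the three groups of eigenvalues.

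**Proof of (b).** For $x$ near $\gamma$, only dominant terms can attain the minimum in (2). So the right slope of $\hat P$ at $\gamma$ is the least degree of a dominant term, and the left slope is the greatest. By (1), these slopes are $M'$ and $M'+M$. Therefore
$$
q(z)=\sum_{s=M'}^{M'+M}Q_s\,z^s,\qquad
Q_s=\sum_{t\text{ dominant},\ \deg t=s}c_t,
$$
and the sums defining $Q_{M'}$ and $Q_{M'+M}$ are nonempty.

Regard the $(a_k)_{ij}$ as indeterminates. The monomial $c_t$ determines $t$, since its factor from row $i$ records $\sigma(i)$ and $k_i$. Thus nothing cancels, and
$$
F_\gamma=Q_{M'}\,Q_{M'+M}
$$
is a nonzero polynomial. Its value is nonzero exactly when $q\ne0$ has degree $M'+M$ and vanishes to order $M'$ at $0$. This says that $a^{(\gamma)}$ is regular, $m'=M'$ and $m=M$. ∎

## 5. Complements

These remarks are not needed for the theorem.

**The whole spectrum.** Suppose that there is a finite corner, and that $F_\gamma(a)\ne0$ at every finite corner $\gamma$. Let $v$ be the multiplicity of the corner $+\infty$. Comparing the slopes of (1) and (2) near $\pm\infty$ shows that every term has degree between $v$ and $N$. Hence, for small $\epsilon$, the polynomial $\det\mathcal A_\epsilon$ is divisible by $X^v$ and has degree at most $N$. The finite corners supply $N-v$ nonzero eigenvalues. So $v$ eigenvalues are identically zero, and the theorem gives an equivalent for every other one, as asserted in [1].

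**Ordinary eigenvalue problems.** Suppose that $\mathcal A_{\epsilon,d}=\pm I$, with exponents $0$ on the diagonal and $+\infty$ elsewhere. Then (b) holds with only $a_0,\dots,a_{d-1}$ generic. Indeed, after substituting $a_d=\pm I$, the monomial $c_t$ still determines $t$: a row $i$ that contributes no variable must have $\sigma(i)=i$ and $k_i=d$. This covers the pencils $\mathcal A_{\epsilon,0}-XI$.

**Continuous branches.** If the entries are continuous in $\epsilon$, the first two groups in (a) can be labelled continuously. Choose $\nu$ with $q(\nu)\ne0$. For small $\epsilon$, the polynomial $y^{nd}q_\epsilon(\nu+1/y)$ has continuous coefficients and degree exactly $nd$. Its multiset of roots therefore varies continuously, by Lemma 2.

An unordered tuple of complex numbers that depends continuously on a parameter in a real interval admits a continuous labelling [4, Chapter II, Theorem 5.2]. By Lemma 2 and connectedness, each labelled root $y_\epsilon$ eventually stays in an arbitrarily small disc about a single root of the limit polynomial, and so converges. Those with nonzero limit give the required branches $\epsilon^\gamma(\nu+1/y_\epsilon)$.

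**Regularity cannot be dropped.** The pencil
$$
\begin{pmatrix}1+X+\epsilon(X-\lambda)&1+X\\1&1\end{pmatrix}
$$
has the corner $0$, and $\det a^{(0)}\equiv0$. Its eigenvalue is the arbitrary number $\lambda$, although the data $a_k,A_k$ do not depend on $\lambda$.
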